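\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PE}{\mathsf{PE}}
\newcommand{\SOFT}{\mathsf{SOFT}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\reff}{\mathsf{r^{eff}}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hl}{\widehat{\lambda}}

\title{A short proof of the random design bounds\\ for canonical thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the main theorem of Silin and Fan, which gives two bounds on the
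prediction error of canonical thresholding under random design, and prove both
in about two pages. Soft thresholding shrinks every coefficient, and this alone
yields a deterministic oracle inequality in the population eigenbasis. The
sample eigenvectors enter it one at a time, and each is controlled directly
from its eigenvalue equation. The only nonelementary result we quote is the
standard concentration inequality for a sample covariance matrix. As in the
original proof, the hidden constants depend on a constant attached to the convex
decay of the eigenvalues. We show separately that some dependence on the
spectrum is unavoidable, and we give a version in which it is explicit.
\end{abstract}

\section{Introduction and Setup}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent observations from the linear model
\[
 y=x^\top\beta+\varepsilon,
\]
in which $x\in\R^d$ is centered with positive definite covariance $\Sigma$.
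Stacking the observations gives $Y=X\beta+\boldsymbol\varepsilon$ with
$X\in\R^{n\times d}$. Put $\hS=X^\top X/n$ and $\Delta=\hS-\Sigma$. An estimator
$\hb$ is judged by its \emph{prediction error}
\[
 \PE(\hb)=\|\Sigma^{1/2}(\hb-\beta)\|_2^2 .
\]

\citet{SF} introduced the Natural Canonical Thresholding (NCT) estimator for
problems in which $\beta$ need not be sparse but the spectrum of $\Sigma$ decays.
Its in-sample analysis reduces to that of soft thresholding in a sequence model
\citep{DJ}. Their main result (Theorem~3.3 in the arXiv version) concerns
$\PE(\hb)$. It is harder, because the estimator uses the eigenvectors of $\hS$
while the bound uses those of $\Sigma$.

Their proof, the only one we know of, splits the error into three parts: the
kernel of $\hS$, about $n^{1/3}$ leading sample directions, and the remaining
directions. The leading part requires entrywise concentration of
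$\Sigma^{-1/2}\Delta\Sigma^{-1/2}$, three relative perturbation bounds of
\citet{JW}, an operator norm bound for the matrix passing between the two
standardized eigenbases, and comparisons of the two coefficient vectors in
$\ell_2$ and $\ell_\infty$. We need none of these steps.

Several of our ingredients have earlier sources. The shrinkage property of soft
thresholding is due to \citet{Donoho}. Silin and Fan use it on the trailing
directions to exchange $\Sigma$ for $\hS$; we use it on all directions.
Approximating a signal by the sample components indexed by its large
coefficients also occurs in \citet{FWZ}, for the in-sample error under
measurement error. Weighting $\Delta$ by the spectral gaps, and applying
covariance concentration to the weighted data, are ideas of \citet{Wahl}.
Our Lemma~\ref{L:vec} is a variant of his Lemmas~2 and~5, and we prove it in full.

The contributions of this note are the following.
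\begin{itemize}
\item We derive both bounds of Silin and Fan (Theorem~\ref{T:main}) from one
oracle inequality, Lemma~\ref{L:oracle}. The entire proof is
Appendix~\ref{S:main}. It also removes the factor $\log d$ from the bounds.
\item We examine how the hidden constants depend on the spectrum
(Section~\ref{S:const}). These supplementary results are proved in
Appendix~\ref{S:add} and are not used for Theorem~\ref{T:main}.
\end{itemize}

As for notation, $[k]=\{1,\dots,k\}$, $\|A\|$ is the spectral norm, and
$A\preceq B$ means that $B-A$ is positive semidefinite. The effective rank is
$\reff=\Tr[\Sigma]/\|\Sigma\|$. We read $\|a\|_0^0$ as the number of nonzero
entries of $a$. The sign $\lesssim$ hides a multiplicative constant, whose
dependencies are given in each statement.

\section{Estimator}

Let $(\lambda_j,u_j)_{j\in[d]}$ and $(\hl_j,\hu_j)_{j\in[d]}$ be the eigenvalues,
in nonincreasing order, and orthonormal eigenvectors of $\Sigma$ and $\hS$.
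Choose signs so that $\hu_j^\top u_j\ge0$, and set $\lambda_j=0$ for $j>d$. Let
$r$ be the rank of $\hS$. For $j\in[r]$ define
\[
 \hv_j=\frac{X\hu_j}{(n\hl_j)^{1/2}},\qquad
 \theta_j=\hl_j^{1/2}\,\hu_j^\top\beta,\qquad
 \xi_j=\frac{\hv_j^\top\boldsymbol\varepsilon}{\sqrt n}.
\]
The $\hv_j$ are unit vectors, the $\theta_j$ are the canonical coefficients, and
$\theta_j+\xi_j=\hv_j^\top Y/\sqrt n$ is observed. The NCT estimator at level
$\tau$ is
\[
 \hb=\sum_{j=1}^r\hl_j^{-1/2}\,\SOFT_\tau[\theta_j+\xi_j]\,\hu_j,
 \qquad \SOFT_\tau[z]=\operatorname{sign}(z)(|z|-\tau)_+ .
\]

\section{Theoretical properties of the NCT estimator}

We keep the four assumptions of \citet{SF}. The confidence parameter is
$\delta\in(0,1/2]$; the proofs allow every $\delta<1$ when $r\ge2$.

\begin{assumption}[Sub-Weibull noise]\label{A:noise}
$\boldsymbol\varepsilon$ and $X$ are independent, and for some $\alpha\in(0,2]$
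and $\sigma>0$ we have
$\mathbb{E}\exp(|a^\top\boldsymbol\varepsilon/\sigma|^\alpha)\le2$ for all unit
vectors $a$.
\end{assumption}

\begin{assumption}[Sub-Gaussian covariates]\label{A:x}
$\|a^\top\Sigma^{-1/2}x\|_{\psi_2}\le K$ for all unit vectors $a$.
\end{assumption}

\begin{assumption}[Convex decay]\label{A:cvx}
The map $j\mapsto\lambda_j$ is convex and strictly decreasing on $[d]$.
\end{assumption}

\begin{assumption}[Technical conditions]\label{A:tech}
$\reff\le n$ and $\epsilon:=\sqrt{\log(d/\delta)/n}\le1/e$.
\end{assumption}

Write $b_j=u_j^\top\beta$, and set
\begin{gather*}
 \rho=\frac2{\sqrt n}\bigl(\log(2r/\delta)\bigr)^{1/\alpha},\qquad
 k^*=\bigl(\epsilon\log(1/\epsilon)\bigr)^{-2/3},\\
 M_k(\tau)=\inf_{q\in[0,2]}
 \Bigl\{\bigl\|(\lambda_j^{1/2}b_j)_{j\le\min(k,d)}\bigr\|_q^q\;\tau^{2-q}\Bigr\}.
\end{gather*}
Silin and Fan use convexity through the inequalities
\begin{equation}\label{E:L}
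 \sum_{l\ne j}\frac{\lambda_l}{|\lambda_l-\lambda_j|}\le Lj\log(ej),\qquad
 \sum_{l\ne j}\frac{\lambda_j\lambda_l}{(\lambda_l-\lambda_j)^2}\le Lj^2,
 \qquad j\le\min(k^*,d),
\end{equation}
for which they refer to \citet{CMS}, \citet{Jirak} and \citet{JW}, and they
absorb $L$ into the hidden constants. We do the same, taking for $L$ the least
number $\ge1$ that satisfies \eqref{E:L}. It is finite under
Assumption~\ref{A:cvx}.

\subsection{Random design}

\begin{theorem}[Silin and Fan]\label{T:main}
Under Assumptions~\ref{A:noise}--\ref{A:tech}, with probability at least
$1-\delta$, the following hold for all $1\le k\le k^*$, with constants depending
only on $K$ and $L$.
\begin{enumerate}[(i)]
\item At the level $\tau=\sigma\rho$,
\[
 \PE(\hb)\lesssim M_k(\sigma\rho)+\|\Sigma\|\|\beta\|_2^2
 \Biggl(\frac{\lambda_k}{\lambda_1}+\sqrt{\frac{\reff+\log(1/\delta)}n}
 +\epsilon\sum_{j=1}^k\frac{\lambda_j(1+\epsilon j^2)}{\lambda_1}\Biggr).
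\]
\item For any $C\ge1$, at the level
\[
 \overline\tau=\sigma\rho+C\|\Sigma\|^{1/2}\|\beta\|_2\,\epsilon^{1/2}
 \max_{j\in[k]}\Bigl(\frac{\lambda_j(1+\epsilon j^2)}{\lambda_1}\Bigr)^{1/2},
\]
we have
\[
 \PE(\hb)\lesssim M_k(\overline\tau)+\|\Sigma\|\|\beta\|_2^2
 \Biggl(\frac{\lambda_k}{\lambda_1}+\sqrt{\frac{\reff+\log(1/\delta)}n}\Biggr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Why the proof is short]
We never compare $\theta_j$ with $\lambda_j^{1/2}b_j$. Thresholding competes
in sample with every vector spanned by a few $\hu_j$, so we may choose the
competitor. We take $\sum_{j\in S}b_j\hu_j$, which places population coefficients
on sample eigenvectors. This also avoids a faulty step in the original proof of
(ii). There a discarded coefficient $|\theta_j|$ is bounded by
$3\lambda_j^{1/2}|b_j|$, which fails when $b_j=0\ne\theta_j$.
\end{remark}

\begin{remark}[A dimension-free form]
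The proof gives both parts with $j^2\log(ej/\delta)/n$ in place of
$\epsilon(1+\epsilon j^2)$, and for every $k$ such that the inequalities in
\eqref{E:L} hold up to index $k$. Thus neither the cutoff $k^*$ nor the factor
$\log d$ is needed. Silin and Fan point to the latter as a limitation of their
method.
\end{remark}

\subsection{Dependence of the constants on the spectrum}\label{S:const}

Convexity alone does not bound $L$, since \eqref{E:L} with $j=1$ gives
$\reff\le1+L$. One can trade $L$ for a term measuring the tail of the spectrum.

\begin{proposition}\label{P:uniform}
For $k\le\min(k^*,d)$, Theorem~\ref{T:main} holds with constants depending only
on $K$ if the term $\lambda_k/\lambda_1$ is replaced by
$(\lambda_k+\mu)/\lambda_1$, where $\mu=k^{3/2}n^{-1}\sum_{l>k}\lambda_l$.
\end{proposition}

Note that $\mu/\lambda_1\le(\reff/n)^{1/2}(k^3\reff/n)^{1/2}$ and $k^3\lesssim n$.
So, for these $k$, the unmodified bounds hold uniformly over convex spectra
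with $k^3\reff\lesssim n$. In general they lose at most a factor $(\reff)^{1/2}$.
Some loss must occur: the theorem is false if its constants are read as absolute.

\begin{proposition}\label{P:example}
Fix $\delta=1/4$ and the constant $C$ in $\overline\tau$. For every integer
$m\ge4$ there are a model satisfying Assumptions~\ref{A:noise}--\ref{A:tech},
with Gaussian noise and an absolute $K$, and an index $k\le\min(k^*,d)$ with the
following property. The right-hand sides in (i) and (ii) are at most an absolute
constant times $1/m$, yet with probability at least $1/2$ both estimators have
$\PE(\hb)\ge1/2$.
\end{proposition}

\section{Discussion}

Passing from fixed to random design has two costs. Changing the norm costs
$\|\Delta\|\|\beta\|_2^2$, once. Using the $j$-th principal direction costs
$\|\beta\|_2^2\|\Sigma^{1/2}(\hu_j-u_j)\|_2^2$ on top of the usual $\tau^2$, and
this is paid only for directions worth estimating. Both facts are deterministic,
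so other designs can be treated by replacing Lemma~\ref{L:KL}. We have not
determined the smallest possible $\mu$ in Proposition~\ref{P:uniform}, nor
whether such a term is needed for Gaussian covariates.

\appendix

\section{Main proofs}\label{S:main}

The noise enters only through a union bound.

\begin{lemma}\label{L:noise}
With probability at least $1-2\delta/3$, $\max_{j\in[r]}|\xi_j|\le\sigma\rho$.
\end{lemma}

\begin{proof}
Given $X$, the nonnegative variable $\exp(|\sqrt n\,\xi_j/\sigma|^\alpha)-1$ has
mean at most $1$. If $|\xi_j|>\sigma\rho$, it exceeds
$2r/\delta-1\ge3r/(2\delta)$. Apply Markov's inequality and sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

For $j\in[d]$ put
\[
 p_j=\min\bigl(\lambda_j,\ \|\Sigma^{1/2}(\hu_j-u_j)\|_2^2\bigr).
\]

\begin{lemma}[Oracle inequality]\label{L:oracle}
If $\max_j|\xi_j|\le\tau$, the NCT estimator at level $\tau$ satisfies
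\[
 \PE(\hb)\le4\sum_{j=1}^d\min\bigl(\lambda_jb_j^2,\ \tau^2+\|\beta\|_2^2\,p_j\bigr)
 +5\|\Delta\|\|\beta\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $|\xi_j|\le\tau$, the number $\SOFT_\tau[\theta_j+\xi_j]$ lies between $0$
and $\theta_j$, within $2\tau$ of $\theta_j$. Hence $h=\hb-\beta$ satisfies
\begin{equation}\label{E:shrink}
 |\hu_j^\top h|\le|\hu_j^\top\beta|,\qquad \hl_j(\hu_j^\top h)^2\le4\tau^2
\end{equation}
for $j\le r$, and trivially for $j>r$. In particular $\|h\|_2\le\|\beta\|_2$. Let
\[
 S=\{j:\lambda_jb_j^2>\tau^2+\|\beta\|_2^2\,p_j\},\qquad
 \gamma=\sum_{j\in S}b_j\hu_j .
\]
Use the second bound in \eqref{E:shrink} on $S$, and the first one off $S$, where
$\hu_j^\top\beta=\hu_j^\top(\beta-\gamma)$. This gives
\[
 \|\hS^{1/2}h\|_2^2\le4\tau^2|S|+\|\hS^{1/2}(\beta-\gamma)\|_2^2 .
\]
As $\|h\|_2\le\|\beta\|_2$ and $\|\beta-\gamma\|_2\le2\|\beta\|_2$, replacing
$\hS$ by $\Sigma$ on both sides costs at most $5\|\Delta\|\|\beta\|_2^2$.
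For $j\in S$ we have $p_j<\lambda_j$, so $p_j=\|\Sigma^{1/2}(\hu_j-u_j)\|_2^2$.
Since $\beta-\gamma=\sum_{j\notin S}b_ju_j+\sum_{j\in S}b_j(u_j-\hu_j)$, the
triangle and Cauchy--Schwarz inequalities give
\[
 \|\Sigma^{1/2}(\beta-\gamma)\|_2^2
 \le2\sum_{j\notin S}\lambda_jb_j^2+2\|\beta\|_2^2\sum_{j\in S}p_j .
\]
The claim follows from the definition of $S$.
\end{proof}

To bound $p_j$, fix $j$ and introduce the weights of \citet{Wahl}:
\[
 w_l=|\lambda_l-\lambda_j|\ \ (l\ne j),\qquad
 w_j=g=\min\Bigl(\lambda_j,\min_{l\ne j}w_l\Bigr),\qquad
 W=\sum_{l=1}^dw_lu_lu_l^\top .
\]
Let $\kappa=\lambda_j/g\ge1$ and $\eta=\|W^{-1/2}\Delta W^{-1/2}\|$. All these
quantities depend on $j$. Comparing entries in the basis $(u_l)$ shows that
\begin{equation}\label{E:W}
 gI\preceq W,\qquad \Sigma\preceq\lambda_jI+W\preceq2\kappa W .
\end{equation}

\begin{lemma}\label{L:vec}
$p_j\le16\lambda_j\min(\eta^2,1)$.
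\end{lemma}

\begin{proof}
Since $p_j\le\lambda_j$, we may assume $\eta\le1/4$. We have
$\Sigma-\eta W\preceq\hS\preceq\Sigma+\eta W$. The eigenvalues
$\lambda_l\pm\eta w_l$ of the outer matrices are at least $\lambda_j+3g/4$ for
$l<j$ and at most $\lambda_j-3g/4$ for $l>j$. So the $j$-th largest are
$\lambda_j\pm\eta g$, and the min-max principle gives
$|\hl_j-\lambda_j|\le\eta g$. By \eqref{E:W}, the matrix
$F=(\hl_j-\lambda_j)I-\Delta$ then satisfies $\|W^{-1/2}FW^{-1/2}\|\le2\eta$.

Write $\hu_j=cu_j+v$ with $v\perp u_j$ and $c\in[0,1]$, and let $V=v^\top Wv$.
The equation $\hS\hu_j=\hl_j\hu_j$ reads
\begin{equation}\label{E:eig}
 (\Sigma-\lambda_jI)v=F\hu_j .
\end{equation}
Multiply by $W^{-1/2}$ and take squared norms to get
$V\le4\eta^2\,\hu_j^\top W\hu_j\le4\eta^2(g+V)$. Therefore
\begin{equation}\label{E:V}
 V\le\tfrac{16}3\eta^2g .
\end{equation}
Finally $(1-c)^2\le1-c^2=\|v\|_2^2\le V/g$, so by \eqref{E:W}
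\[
 p_j\le\lambda_j(1-c)^2+v^\top\Sigma v\le3\kappa V\le16\lambda_j\eta^2 .\qedhere
\]
\end{proof}

The one result we quote is Theorem~9 of \citet{KL}, written for the
sub-Gaussian vector $Ax$.

\begin{lemma}[Koltchinskii and Lounici]\label{L:KL}
Let $A$ be a deterministic symmetric matrix, $N\ge\|A\Sigma A\|$ and $t\ge1$.
Under Assumption~\ref{A:x}, with probability at least $1-e^{-t}$,
\[
 \|A\Delta A\|\lesssim\sqrt{Nz}+z,\qquad z=\frac{\Tr[A\Sigma A]+Nt}n,
\]
with a constant depending only on $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:KL} with $A=I$, $N=\lambda_1$ and $t=\log(6/\delta)$ gives, by
Assumption~\ref{A:tech},
\begin{equation}\label{E:Delta}
 \|\Delta\|\lesssim\|\Sigma\|\sqrt{\frac{\reff+\log(1/\delta)}n}.
\end{equation}
For each $j$, apply it also with $A=W^{-1/2}$, $N=2\kappa$ and
$t=t_j=\log(20j^2/\delta)$. If $z\le N$ then $\eta^2\lesssim Nz$, and otherwise
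$Nz\ge1$. In both cases
\begin{equation}\label{E:eta}
 \min(\eta^2,1)\lesssim\frac\kappa n
 \Biggl(\sum_{l\ne j}\frac{\lambda_l}{w_l}+\kappa t_j\Biggr).
\end{equation}
These events and that of Lemma~\ref{L:noise} fail with total probability at most
$\delta/6+\delta/12+2\delta/3=11\delta/12$. We work on their intersection.

Let $j\le\min(k^*,d)$. If $\kappa>2$, then $g=w_l$ for some $l\ne j$ with
$\lambda_l\ge\lambda_j/2$, and the second inequality in \eqref{E:L} gives
$\kappa^2\le2Lj^2$. So $\kappa\lesssim j$ in any case. Lemma~\ref{L:vec},
\eqref{E:eta} and the first inequality in \eqref{E:L} now give
\[
 p_j\lesssim\lambda_j\,\frac{j^2\log(ej/\delta)}n\lesssim\epsilon^2j^2\lambda_j .
\]
In Lemma~\ref{L:oracle}, bound the terms with $j>k$ by
$\sum_{j>k}\lambda_jb_j^2\le\lambda_k\|\beta\|_2^2$. For every
$\tau\ge\sigma\rho$ we obtain
\begin{equation}\label{E:final}
 \PE(\hb)\lesssim\sum_{j\le\min(k,d)}
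 \min\bigl(\lambda_jb_j^2,\ \tau^2+\|\beta\|_2^2\,\epsilon^2j^2\lambda_j\bigr)
 +(\lambda_k+\|\Delta\|)\|\beta\|_2^2 .
\end{equation}
For (i), move the terms $\|\beta\|_2^2\epsilon^2j^2\lambda_j$ outside the minima.
For (ii), note that each of them is at most $\overline\tau^2$. In both cases the
sum that remains is, up to a factor $2$,
$\sum_j\min(\lambda_jb_j^2,\tau^2)\le M_k(\tau)$, because
$\min(a^2,\tau^2)\le|a|^q\tau^{2-q}$ for $q\in[0,2]$. Inserting
\eqref{E:Delta} finishes the proof.
\end{proof}

\section{Additional proofs}\label{S:add}

\subsection{Proof of Proposition~\ref{P:uniform}}

Here constants depend only on $K$. We use $\epsilon k\le1$ and
$1/n\le t_j/n\lesssim\epsilon^2$ throughout. Let $T=\sum_{l>k}\lambda_l$ and
$J=\{j:\lambda_j>2\lambda_k+\mu\}\subseteq[k]$. Fix $j\in J$, and let $m=m_j$ be
the first index with $\lambda_m\le\lambda_j/2$, so that $j<m\le k$.

By convexity, $w_l/|l-j|$ is nonincreasing in $l\ne j$. It is therefore at least
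$\lambda_j/(2m)$ for $l\le m$. Hence $\kappa\le2m$, and
$\lambda_l/w_l\le1+\lambda_j/w_l\le3m/|l-j|$ for $l\le m$, $l\ne j$. For $l>m$ we
have $\lambda_l/w_l\le2\lambda_l/\lambda_j\le1$. Summing,
\begin{equation}\label{E:sums}
 \sum_l\frac{\lambda_l}{w_l}\lesssim m\log(em)+k+\frac T{\lambda_j},\qquad
 \sum_l\frac{\lambda_l^2}{w_l^2}\lesssim m^2+k+\frac T{\lambda_j}.
\end{equation}

Next we separate the linear term in Lemma~\ref{L:vec}, in the spirit of
Corollary~5 of \citet{Wahl}. Let $A=\Sigma^{1/2}W^{-1}$ and suppose $\eta\le1/4$.
Apply $A$ to \eqref{E:eig} and project onto $u_j^\perp$. By \eqref{E:W} and
\eqref{E:V},
\[
 \|\Sigma^{1/2}v\|_2\le\|A\Delta u_j\|_2+\|AFv\|_2
 \le\|A\Delta u_j\|_2+2\eta\sqrt{2\kappa V}
 \lesssim\|A\Delta u_j\|_2+\lambda_j^{1/2}\eta^2 .
\]
Also $1-c\le\|v\|_2^2\lesssim\eta^2$. Since $p_j\le\lambda_j$, for every value of
$\eta$ we have
\begin{equation}\label{E:second}
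 p_j\lesssim\|A\Delta u_j\|_2^2+\lambda_j\min(\eta^4,1).
\end{equation}

Apply Lemma~\ref{L:KL} with this $A$, $N=4\kappa^2$ and $t=t_j$. Doing so for all
$j\in[d]$ adds at most $\delta/12$ to the failure probability. By \eqref{E:sums},
$z\lesssim\epsilon^2m^2+\epsilon+\mu/(k\lambda_j)\lesssim1$. As
$Au_j=\kappa\lambda_j^{-1/2}u_j$, it follows that
\[
 \|A\Delta u_j\|_2^2\le\lambda_j\kappa^{-2}\|A\Delta A\|^2\lesssim\lambda_jz .
\]
Further, \eqref{E:eta} and \eqref{E:sums} give
\[
 \min(\eta^2,1)\lesssim\epsilon^2m^2+\frac{mk}n+\frac{kT}{n\lambda_j}
 \lesssim\epsilon m+\frac\mu{\sqrt k\,\lambda_j}.
\]
Substituting both estimates in \eqref{E:second} and using $\lambda_j>\mu$,
\[
 p_j\lesssim\epsilon\lambda_j(1+\epsilon m_j^2)+\mu/k .
\]

In Lemma~\ref{L:oracle}, the terms $\mu/k$ and the indices outside $J$ contribute
$\lesssim(\lambda_k+\mu)\|\beta\|_2^2$. For the other terms, use
$\lambda_j<2\lambda_l$ for $j\le l<m_j$, together with
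$m_j^2-j^2=\sum_{j\le l<m_j}(2l+1)$:
\begin{align*}
 \max_{j\in J}m_j^2\lambda_j
 &\le8\max_{j\in J}(m_j-1)^2\lambda_{m_j-1}\le8\max_{l\le k}l^2\lambda_l,\\
 \sum_{j\in J}m_j^2\lambda_j
 &\le\sum_{j\le k}\Bigl(j^2\lambda_j+6\sum_{l=j}^kl\lambda_l\Bigr)
 =7\sum_{l\le k}l^2\lambda_l .
\end{align*}
The argument after \eqref{E:final} now gives (i) from the sum and (ii) from the
maximum. \qed

\subsection{Proof of Proposition~\ref{P:example}}

A long flat spectral tail adds a nearly diagonal matrix to $XX^\top/n$, an effect
familiar from \citet{BLLT}. We make this matrix depend on the leading
coordinates, so that it mixes their eigenvectors. Dependence between uncorrelated
coordinates also drives the inconsistency examples of \citet{JW}.

\emph{The model.} Set $k=m^3$, $s=4/m^2$ and $d=k+n^2$. We keep $m$ fixed and let
$n\to\infty$. All hidden constants are absolute. Let $\beta=e_1$, and let $\Sigma$
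be diagonal with
\[
 \lambda_j=(1-j/k)_++\frac sn\Bigl(1+\frac1{nj}\Bigr).
\]
This sequence is convex and strictly decreasing. Moreover $\epsilon\to0$,
$k^*\to\infty$, $\lambda_k\to0$, and eventually $\reff\le3sn\le n$.

In $\R^k$, choose an orthonormal basis $f_1,\dots,f_m$ of the span of
$e_1,\dots,e_m$ with $e_1=m^{-1/2}\sum_if_i$. Put
\[
 D=\operatorname{diag}(1-j/k)_{j\le k},\qquad
 G=\sum_{i\le m}\frac ik\,(e_ie_i^\top-f_if_i^\top).
\]
Then $\|G\|\le m/k=s/4$ and $(D+G)f_i=(1-i/k)f_i$. Draw a uniform sign $\omega$.
Given $\omega$, let $\Sigma^{-1/2}x$ be centered Gaussian with block diagonal
covariance
\[
 \operatorname{diag}\bigl(I_k+2\omega G/s,\ (1+\omega/2)I_{n^2}\bigr).
\]
This matrix has mean $I$ and spectrum in $[1/2,3/2]$. So $x$ has covariance
$\Sigma$, the constant $K$ is absolute, and $r=n$ almost surely.

\emph{All canonical coefficients are small.} Let $O$ consist of the first $k$
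columns of $X\Sigma^{-1/2}/\sqrt n$. Let
$\Omega=\operatorname{diag}(1+\omega_i/2)_{i\le n}$, where $\omega_i$ is the sign
of the $i$-th observation. An $n\times n^2$ standard Gaussian matrix $Z$ satisfies
$\|ZZ^\top/n^2-I\|\to0$ in probability, by Lemma~\ref{L:KL}. Together with the law
of large numbers this gives
\[
 \Gamma:=\frac{XX^\top}n=ODO^\top+s\Omega+o(1),\quad
 O^\top O=I+o(1),\quad O^\top\Omega O=I+\frac Gs+o(1),
\]
where $o(1)$ refers to convergence in norm, in probability. For $i\le m$ define
\[
 \psi_i=Of_i,\qquad a_i=1-i/k+s\ge1,\qquad \zeta_i=s\Omega\psi_i-O(sI+G)f_i .
\]
Then $(\Gamma-a_iI)\psi_i=\zeta_i+o(1)$ and $O^\top\zeta_i=o(1)$, whence
$\Gamma\zeta_i=s\Omega\zeta_i+o(1)$. So, with probability tending to one,
\[
 \|\psi_i\|_2\le2,\qquad \|(\Gamma-a_iI)\psi_i\|_2\lesssim s,\qquad
 \|\Gamma(\Gamma-a_iI)\psi_i\|_2\lesssim s^2 .
\]
Now use $\Gamma\hv_j=\hl_j\hv_j$. If $\hl_j<1/2$, the second bound gives
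$|\hv_j^\top\psi_i|\lesssim s\le1/m$ for all $i$. If $\hl_j\ge1/2$, note that
$|\hl_j-a_i|\ge1/(2k)$ for all $i$ except at most one. For these $i$ the third
bound gives $|\hv_j^\top\psi_i|\lesssim ks^2=16/m$. In either case, for an
absolute $C_0$,
\[
 |\theta_j|=\frac{|\hv_j^\top X\beta|}{\sqrt n}
 =\sqrt{\frac{\lambda_1}m}\,\Bigl|\sum_{i\le m}\hv_j^\top\psi_i\Bigr|
 \le\frac{C_0}{\sqrt m}\qquad\text{for all }j\in[n].
\]

\emph{Conclusion.} Take $\alpha=2$ and independent Gaussian noise scaled so that
$\sigma\rho=2C_0/\sqrt m$. Then $\max_j|\xi_j|\le\sigma\rho/2$ except with
probability at most $2n\,e^{-n\rho^2/4}=\delta$. Hence, with probability at least
$3/4-o(1)$, every level $\tau\ge\sigma\rho$ gives $\hb=0$ and
$\PE(\hb)=\lambda_1\ge1/2$. On the other hand, $M_k(\tau)\le\tau^2$ (take $q=0$)
and $\overline\tau=\sigma\rho+o(1)$. Both right-hand sides in
Theorem~\ref{T:main} are therefore $\lesssim1/m+\sqrt s+o(1)$, which is
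$\lesssim1/m$ for large $n$. \qed

\end{document}
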